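\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\zero}{\langle 0\rangle}

\title{The Cyclic Flats of a $q$-Matroid as Local Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alfarano and Byrne that axiomatizes $q$-matroids by their cyclic flats and the ranks of these. The starting point is that the cyclic flats are the local minima of rank minus nullity on the Hasse diagram of the subspace lattice. Walking downhill on this graph produces the joins and meets of cyclic flats, recovers the rank function, and reduces submodularity to pairs of cyclic flats. The proof uses only the rank axioms and the dimension formula.
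\end{abstract}

\section*{Introduction}

The $q$-analogue of a matroid has a rank function on the subspaces of a vector space. It originates with Crapo \cite{crapo} and was reintroduced by Jurrius and Pellikaan \cite{JP} in connection with rank-metric codes. Many equivalent axiom systems, or \emph{$q$-cryptomorphisms}, are collected in \cite{BCJ}.

One such system describes the \emph{cyclic flats} and their ranks. For matroids it is due to Sims \cite{sims} and to Bonin and de Mier \cite{BdM}, and Csirmaz \cite{csirmaz} extended it to polymatroids. The version for $q$-matroids is the main theorem of Alfarano and Byrne \cite[Corollary 3.12]{AB}. Gluesing-Luerssen and Jany \cite{GLJ} gave a more direct proof that the cyclic flats determine the rank function, and Byrne and Fulcher \cite{BF} treated polymatroids on complemented modular lattices. The most economical proof known to us is the recent one of Alfarano and Degen \cite[Section 3]{AD}, which is valid on every finite modular lattice. The arguments in \cite{AB,GLJ,AD} all begin by developing two operators, the closure and the cyclic core. One shows that flats are stable under intersection and cyclic spaces under sums, that the closure preserves rank and cyclicity, and that the cyclic core preserves nullity and flatness. To build a $q$-matroid from the axioms, \cite{AB} then proves an inequality for four subspaces and checks separately that the prescribed spaces are flats and that they are cyclic.

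In this paper we prove the whole theorem without these steps. The function $h=2r-\dim$ changes by $\pm1$ along each edge of the Hasse diagram, and being a cyclic flat becomes the single condition of being a local minimum of $h$. The rest comes from watching the quantity $h(A)+h(B)-h(A+B)-h(A\cap B)$ while $A$ walks downhill: it never increases. In one direction this shows that the cyclic flats form a lattice. In the other it shows that submodularity need only be checked on cyclic flats, where it is an axiom.

Several ingredients are borrowed. The substitution $2r(A)-|A|$ was observed by Mossel for the purpose of counting rank functions on a Boolean lattice; see \cite[Section 1.1]{galvin}. That a function with increments $\pm1$ on a graph can be recovered from its local extrema is known in the theory of Adinkras as the hanging gardens theorem \cite{doran}. Rank increments were used as edge labels of the Hasse diagram in \cite{bollen}. The minimum formula \eqref{eq:fZ} goes back to Sims, and the inequality \eqref{eq:sep} has counterparts in \cite{csirmaz} and \cite[Lemma 3.6]{AB}. Our contribution is to treat cyclic flats as local minima and to derive the theorem from Lemma \ref{lem:defect}. None of the cited results is assumed.

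Section \ref{sec:background} contains the definitions and one fact about the Hasse diagram. In Section \ref{sec:minima} we study downhill walks and obtain the lattice of cyclic flats. The $q$-cryptomorphism is proved in Section \ref{sec:axioms}, and Section \ref{sec:final} comments on the two operators and on other lattices.

\paragraph{Notation} We fix a finite-dimensional vector space $E$ over $\F_q$ and write $\mL(E)$ for its set of subspaces, with $\leq$ for inclusion. The letter $x$ stands for a one-dimensional subspace. A hyperplane of $A$ is a subspace of codimension one in $A$. The \emph{dimension formula} is the identity $\dim(A+B)+\dim(A\cap B)=\dim A+\dim B$.

\section{Background}\label{sec:background}

\begin{definition}
A \textbf{$q$-matroid} is a pair $(E,r)$, where $r:\mL(E)\to\Z$ satisfies, for all $A,B\in\mL(E)$:
\begin{itemize}
\item[(R1)] $0\leq r(A)\leq\dim A$;
\item[(R2)] $r(A)\leq r(B)$ if $A\leq B$;
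\item[(R3)] $r(A+B)+r(A\cap B)\leq r(A)+r(B)$, that is, $r$ is \textbf{submodular}.
\end{itemize}
A space $A$ is \textbf{cyclic} if all its hyperplanes have rank $r(A)$. It is a \textbf{flat} if $r(A+x)>r(A)$ for all $x\nleq A$. A space with both properties is a \textbf{cyclic flat}.
\end{definition}

We regard $\mL(E)$ as a graph, its Hasse diagram, in which two spaces are adjacent if one is a hyperplane of the other. Let $\delta$ be the distance in this graph. The following lemma is standard; its second part identifies $\delta$ with the subspace distance of \cite{KK}.

\begin{lemma}\label{lem:edge}
Let $A,B\in\mL(E)$.
\begin{enumerate}
\item[(1)] When $A$ moves along an edge, one of $A+B$ and $A\cap B$ moves along an edge and the other stays fixed.
\item[(2)] $\delta(A,B)=\dim(A+B)-\dim(A\cap B)=2\dim(A+B)-\dim A-\dim B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is a hyperplane of $A'$, then the codimensions of $A+B\leq A'+B$ and of $A\cap B\leq A'\cap B$ add up to $1$, by the dimension formula. This is (1). The two expressions in (2) are equal, and give the length of a path going up from $A$ to $A+B$ and then down to $B$. No path is shorter, because the first expression vanishes for $A=B$ and, by (1), changes by one when $A$ moves along an edge.
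\end{proof}

\section{Local Minima and Cyclic Flats}\label{sec:minima}

\subsection{Potentials}

\begin{definition}
A \textbf{potential} is a function $h:\mL(E)\to\Z$ whose values at adjacent spaces differ by exactly one. A \textbf{step} is a move along an edge that lowers $h$. A space from which there is no step is a \textbf{local minimum}. A \textbf{descent} is a sequence of steps, possibly empty, that ends at a local minimum.
\end{definition}

Since the graph is finite, there is a descent from every space.

\begin{lemma}\label{lem:descent}
For every potential $h$ and all $A,B\in\mL(E)$, we have
\[
h(A)\leq h(B)+\delta(A,B).
\]
The inequality is strict if $A$ is a local minimum and $B\neq A$. It is an equality if some descent from $A$ ends at $B$.
\end{lemma}

\begin{proof}
Along a shortest path from $A$ to $B$, the potential drops by at most one on each edge, and it rises on the first edge if $A$ is a local minimum. Along a descent from $A$ to $B$, it drops by the length of the descent, which is at least $\delta(A,B)$.
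\end{proof}

The next lemma serves both directions of the $q$-cryptomorphism.

\begin{lemma}\label{lem:defect}
Let $h$ be a potential.
\begin{enumerate}
\item[(1)] If $h(F+G)+h(F\cap G)\leq h(F)+h(G)$ for all local minima $F,G$, then $h$ is submodular.
\item[(2)] If $h$ is submodular and $F$ is a local minimum, then a descent that starts at a space containing $F$ ends at a space containing $F$, and a descent that starts inside $F$ ends inside $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta(A,B):=h(A)+h(B)-h(A+B)-h(A\cap B)$ and consider a step from $A$ to $A'$. The term $h(A)$ drops by one, while $h(A+B)+h(A\cap B)$ changes by $\pm1$ by Lemma \ref{lem:edge}(1). Therefore
\begin{equation}\label{eq:defect}
\Delta(A',B)\leq\Delta(A,B),
\end{equation}
and equality means that whichever of $A+B$ and $A\cap B$ moves is itself taking a step.

(1) As $\Delta$ is symmetric, we may descend first from $A$ and then from $B$. We reach local minima $F,G$ with $\Delta(A,B)\geq\Delta(F,G)\geq0$.

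(2) It suffices to treat one step from $A$ to $A'$, with $A$ comparable to $F$. Then $\Delta(A,F)=0\leq\Delta(A',F)$, so \eqref{eq:defect} is an equality for $B=F$. One of $A+F$ and $A\cap F$ is $F$, which cannot take a step and hence stays fixed. Thus $F\leq A$ gives $A'\cap F=F$, and $A\leq F$ gives $A'+F=F$.
\end{proof}

\subsection{Cyclic Flats}

\begin{lemma}\label{lem:dictionary}
Let $r:\mL(E)\to\Z$ and $h:=2r-\dim$. Then $(E,r)$ is a $q$-matroid if and only if $h$ is a submodular potential with $h(\zero)=0$. In that case, the cyclic flats are the local minima of $h$.
\end{lemma}

\begin{proof}
By the dimension formula, $h$ is submodular if and only if $r$ is. If $B$ is a hyperplane of $A$, then
\begin{equation}\label{eq:increment}
h(A)-h(B)=2\big(r(A)-r(B)\big)-1,
\end{equation}
so $h$ is a potential if and only if all these increments $r(A)-r(B)$ are $0$ or $1$. Such increments, together with $r(\zero)=0$, give (R1) and (R2) by summing along chains. Conversely, (R1)--(R3) give $r(\zero)=0$ and $r(B)\leq r(B+x)\leq r(B)+r(x)\leq r(B)+1$.

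Finally, by \eqref{eq:increment}, a space is cyclic when there is no step from it to a smaller space, and it is a flat when there is no step from it to a larger one.
\end{proof}

\begin{example}
The uniform $q$-matroid of rank $k$ has $h(A)=\min\{\dim A,\,2k-\dim A\}$. If $0<k<\dim E$, then the local minima are $\zero$ and $E$, and a descent from a $k$-dimensional space may end at either.
\end{example}

\begin{proposition}\label{prop:lattice}
The set $\mZ$ of cyclic flats of a $q$-matroid is a lattice under inclusion. For $F,G\in\mZ$, every descent from $F+G$ ends at the join $F\vee G$, every descent from $F\cap G$ ends at the meet $F\wedge G$, and every descent from $\zero$ ends at the least element $0_\mZ$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:dictionary} and \ref{lem:defect}(2), the end of a descent from $A$ is a cyclic flat that contains all cyclic flats contained in $A$, and lies in all cyclic flats containing $A$. Apply this to $A=F+G$, to $A=F\cap G$ and to $A=\zero$.
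\end{proof}

\section{The Cyclic Flat Axioms}\label{sec:axioms}

\begin{definition}[\cite{AB}]
Let $\mZ\subseteq\mL(E)$ be a nonempty family that is a lattice under inclusion, with join $\vee$, meet $\wedge$ and least element $0_\mZ$, and let $f:\mZ\to\Z$. The \textbf{cyclic flat axioms} for $(\mZ,f)$ require, for all $F,G\in\mZ$:
\begin{itemize}
\item[(Z1)] $f(0_\mZ)=0$;
\item[(Z2)] $0<f(F)-f(G)<\dim F-\dim G$ if $G<F$;
\item[(Z3)] $f(F\vee G)+f(F\wedge G)+\dim((F\cap G)/(F\wedge G))\leq f(F)+f(G)$.
\end{itemize}
We associate with $(\mZ,f)$ the function on $\mL(E)$ given by
\begin{equation}\label{eq:fZ}
f_\mZ(A):=\min_{F\in\mZ}\big(f(F)+\dim((A+F)/F)\big).
\end{equation}
\end{definition}

To express this in terms of distances, define the \textbf{cone} at $F\in\mZ$ by
\[
c_F(A):=2f(F)-\dim F+\delta(A,F)=2\big(f(F)+\dim((A+F)/F)\big)-\dim A,
\]
where the second equality is Lemma \ref{lem:edge}(2). The last expression shows that $\min_{F\in\mZ}c_F=2f_\mZ-\dim$, and that (Z1), (Z2), (Z3) are respectively equivalent to:
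\begin{itemize}
\item[(C1)] $c_{0_\mZ}(\zero)=0$;
\item[(C2)] $c_F(F)<c_G(F)$ if $F$ and $G$ are distinct and comparable;
\item[(C3)] $c_{F\vee G}(F+G)+c_{F\wedge G}(F\cap G)\leq c_F(F)+c_G(G)$.
\end{itemize}
Here the cases $F<G$ and $G<F$ of (C2) are the two inequalities of (Z2), and in (C3) the terms $-\dim$ cancel by the dimension formula.

\begin{theorem}\label{thm:necessary}
Let $(E,r)$ be a $q$-matroid, let $\mZ$ be its lattice of cyclic flats and let $f:=r|_\mZ$. Then $(\mZ,f)$ satisfies (Z1)--(Z3), and $f_\mZ=r$.
\end{theorem}

\begin{proof}
Let $h:=2r-\dim$, so that $c_F(A)=h(F)+\delta(A,F)$. By Lemma \ref{lem:descent}, we have $h(A)\leq c_F(A)$ for all $F\in\mZ$, with equality when a descent from $A$ ends at $F$. Hence $h=\min_{F\in\mZ} c_F$, that is, $r=f_\mZ$. For the three descents of Proposition \ref{prop:lattice}, the equality case turns (C1) into $h(\zero)=0$ and (C3) into the submodularity of $h$ at $F,G$. Finally, (C2) follows from the strict case of Lemma \ref{lem:descent}.
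\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $(\mZ,f)$ satisfy (Z1)--(Z3). Then $(E,f_\mZ)$ is a $q$-matroid, its set of cyclic flats is $\mZ$, and $f_\mZ$ agrees with $f$ on $\mZ$.
\end{theorem}

\begin{proof}
Let $h:=\min_{F\in\mZ}c_F=2f_\mZ-\dim$. Along an edge, each cone changes by at most one, and so does $h$. Since $h(A)\equiv\dim A\pmod 2$, it follows that $h$ is a potential. Also $h(\zero)=2\min f=0$, by (Z1) and (Z2).

Let $F,G\in\mZ$ be distinct. The spaces $F\vee G$ and $F\wedge G$ are comparable to $F$ and are not both equal to it. Using (C2), then the triangle inequality, and then (C3) with Lemma \ref{lem:edge}(2), we get
\begin{align*}
2c_F(F)&<c_{F\vee G}(F)+c_{F\wedge G}(F)\\
&\leq c_{F\vee G}(F+G)+c_{F\wedge G}(F\cap G)+\delta(F,F+G)+\delta(F,F\cap G)\\
&\leq c_F(F)+c_G(G)+\delta(F,G)=c_F(F)+c_G(F).
\end{align*}
Therefore
\begin{equation}\label{eq:sep}
c_F(F)<c_G(F)\quad\text{for all distinct }F,G\in\mZ.
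\end{equation}
In particular $h(F)=c_F(F)$ for $F\in\mZ$. So $f_\mZ(F)=f(F)$ and $c_F(A)=h(F)+\delta(A,F)$.

If $A$ is a local minimum of $h$, choose $F\in\mZ$ with $h(A)=c_F(A)$. The strict case of Lemma \ref{lem:descent} forces $A=F$, so $A\in\mZ$. Conversely, a descent from $F\in\mZ$ ends at a local minimum $G$, which we now know to be in $\mZ$. The equality case of Lemma \ref{lem:descent} gives $c_F(F)=c_G(F)$, and so $F=G$ by \eqref{eq:sep}. Thus $\mZ$ is the set of local minima of $h$.

As $h$ lies below every cone, (C3) gives $h(F+G)+h(F\cap G)\leq h(F)+h(G)$ for all $F,G\in\mZ$. Hence $h$ is submodular by Lemma \ref{lem:defect}(1), and Lemma \ref{lem:dictionary} completes the proof.
\end{proof}

Theorem \ref{thm:necessary} contains Parts (1) and (3) of \cite[Corollary 3.12]{AB}, and Theorem \ref{thm:sufficient} contains Part (2). Together they give the $q$-cryptomorphism.

\begin{corollary}\label{cor:main}
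Taking the lattice of cyclic flats with its ranks is a bijection from the $q$-matroids on $E$ to the pairs $(\mZ,f)$ satisfying (Z1)--(Z3). Its inverse is $(\mZ,f)\mapsto(E,f_\mZ)$.
\end{corollary}

\section{Final Remarks}\label{sec:final}

The usual descriptions of the join and meet come out of the same argument. In the proof of Lemma \ref{lem:defect}(2), the space $A+F=F$ could only move to a larger space, and the space $A\cap F=F$ only to a smaller one. So it is enough that $F$ be a flat in the case $A\leq F$, and that it be cyclic in the case $F\leq A$. It follows that $F\vee G$ is the smallest flat containing $F+G$, which is its closure, and that $F\wedge G$ is the largest cyclic subspace of $F\cap G$, which is its cyclic core.

The proof also applies to any finite modular lattice, with height in place of dimension and with flats and cyclic elements defined through covers. Complements were used only in Lemma \ref{lem:dictionary}, where a cover of $B$ was written as $B+x$ in order to show that the increments of $r$ are $0$ or $1$. If this property is taken as an axiom, as it is in \cite{AD}, nothing else changes, and we recover the cyclic flat theorem of Alfarano and Degen. For a Boolean lattice we recover that of Sims and of Bonin and de Mier.

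\end{document}
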